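# Classical and Quantum Singularities in Static Spacetimes with Regular Zeroth-Order Curvature Invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two notions of singularity are recalled and then compared on all four-dimensional static spacetimes with bounded Kretschmann scalar $K$. A sufficiently massive scalar field is shown to be quantum singular exactly when some light ray ends after finite affine length and finite Killing time. No spatial symmetry is assumed, and higher-order invariants may diverge arbitrarily. Under the null energy condition it suffices that $m^2\ge\frac38\sup\sqrt K$, and the constant $\frac38$ is optimal. Smooth nonsingular examples are given in which divergence first occurs at any prescribed order.

## 1. Introduction

A static spacetime is a product $M=\mathbb R\times\Sigma$, with $\Sigma$ connected, carrying a metric
$$g=-N^2dt^2+h,$$
where the lapse $N>0$ and the Riemannian metric $h$ are independent of $t$. Unless stated otherwise, $g$ is smooth and $\dim\Sigma=3$.

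Konkowski and Helliwell [1] used the spherically symmetric Musgrave–Lake metrics [2] to show that diverging derivative invariants need not signal a classical or a quantum singularity. Here that example is replaced by a theorem for all static spacetimes with regular zeroth-order invariants. Above an explicit mass, quantum singularity is decided by the completeness of light rays alone.

Later work on derivative invariants relates them to differentiability at a spherical centre [3, 4]. On the quantum side, regularity is known for globally hyperbolic static spacetimes [5, 6], and mass thresholds are known for anti-de Sitter space [7]. The general criteria of [8, 9, 10] assume that a potential, or an effective potential, blows up at a prescribed rate at the boundary. Quantum singularity is known for particular quasi-regular spacetimes [11] and for suitable closed sets removed from a complete manifold [12]. The results below assume neither global hyperbolicity nor any model for the boundary.

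## 2. Singularity Definitions

### 2.1 Classical Singularities

Classical singularities are detected by incomplete geodesics or incomplete paths of bounded acceleration [13]. In a static spacetime, null geodesics project to geodesics of the *optical metric* $\hat h=N^{-2}h$. The time $t$ is optical arclength, and $d\lambda=N^2dt$ defines an affine parameter.

A **naked incomplete ray** is a future-inextendible null geodesic of finite affine length on which $t$ is bounded. Rays that run into a Killing horizon are not of this kind, and neither are rays that reach anti-de Sitter infinity. We do not require $M$ to be maximal.

If $\inf N>0$, geodesic completeness of $g$ is equivalent to completeness of $h$. One direction holds because the slices are totally geodesic. For the other, the Killing energy is constant along a geodesic and bounds its spatial speed. Along a path of bounded acceleration the energy grows at most exponentially, so such paths are then complete too.

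The *Cauchy boundary* of a Riemannian manifold is the set of points added by metric completion. We use the following consequence of the Hopf–Rinow argument.

**(HR)** If $x$ is at distance $d<\infty$ from the Cauchy boundary, then $\exp_x$ is defined on the open ball of radius $d$. Some unit-speed geodesic from $x$ leaves every compact set as its length tends to $d$. This geodesic is minimizing, and the distance to the boundary decreases along it at unit rate.

### 2.2 Quantum Singularities

The symbols $\nabla$, $\Delta$ and $|\cdot|$ refer to $h$, and $|df|_o=N|\nabla f|$ is the optical norm. The Klein–Gordon equation is $\partial_t^2\Phi=-A_m\Phi$, where
$$A_m=-N^2L+m^2N^2,\qquad Lf=N^{-1}\operatorname{div}(N\nabla f).$$
The operator $A_m$ is symmetric on $C_0^\infty(\Sigma)\subset L^2(d\nu)$, $d\nu=N^{-1}d\mathrm{vol}_h$. Its quadratic form is
$$Q(f)=\int\big(|df|_o^2+m^2N^2f^2\big)\,d\nu .$$

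Following Horowitz and Marolf [14], the spacetime is **quantum regular** for mass $m$ if $A_m$ is essentially self-adjoint, and **quantum singular** otherwise. Since $A_m\ge0$, regularity means that for one, hence every, $c>0$ the equation $(A_m+c)u=0$ has no nonzero solution in $L^2(d\nu)$ [15].

## 3. Spacetimes with Regular Zeroth-Order Curvature Invariants

### 3.1 Results

Let $E=\nabla^2N/N$ be the tidal tensor of the static observers, whose velocity is $e_0$. For $e$ tangent to $\Sigma$,
$$\mathrm{Ric}_g(e_0,e_0)=\operatorname{tr}E,\qquad \mathrm{Ric}_g(e,e)=\mathrm{Ric}_h(e,e)-E(e,e),\qquad K=|\mathrm{Rm}_h|^2+4|E|^2. \tag{1}$$
Thus $K$ is bounded exactly when all zeroth-order polynomial invariants are. The null energy condition (NEC) is $\mathrm{Ric}_g(\ell,\ell)\ge0$ for all null $\ell$.

**Theorem 1.** *Let $K\le K_0$ outside a compact subset of $\Sigma$, with $K_0>0$. Assume that*
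$$m^2\ge\tfrac12\sqrt{K_0},\qquad\text{or that the NEC holds and}\quad m^2\ge\tfrac38\sqrt{K_0}.$$
*Then the spacetime is quantum singular if and only if it contains a naked incomplete ray. If $\inf N>0$, both conditions are equivalent to geodesic incompleteness. The constant $\frac38$ cannot be lowered, and $\frac12$ cannot be lowered to $0.43$.*

Each implication holds under weaker hypotheses.

**Theorem 2.** *Let $g$ be a static $C^2$ metric with $\dim\Sigma=n\ge2$ and no naked incomplete ray. Let $\kappa>0$ and let $Z\subset\Sigma$ be compact. The spacetime is quantum regular in each of the following cases.*

*(a) The eigenvalues of $E$ lie in $[-\kappa^2,\kappa^2]$ outside $Z$, and $m^2\ge\kappa^2$.*

*(b) The same bound on $E$ holds, the NEC holds, and $m^2\ge\frac34\kappa^2$.*

*(c) The metric $h$ is complete, the NEC holds, $\mathrm{Ric}_g(e_0,e_0)\le\kappa^2$ outside $Z$, and $m^2\ge\frac34\kappa^2$.*

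*All three thresholds are optimal.*

Case (c) puts no condition on the Weyl tensor. It shows, for instance, that every geodesically complete static solution of $\mathrm{Ric}_g=\Lambda g$ with $\Lambda<0$ is quantum regular for $m^2\ge\frac34|\Lambda|$, whatever its asymptotics.

**Theorem 3.** *Let $\dim\Sigma=3$, and let $\xi$ be a point of the Cauchy boundary of $(\Sigma,h)$. If $K$ is bounded near $\xi$ and $N$ does not tend to zero at $\xi$, then the spacetime is quantum singular for every mass.*

### 3.2 Quantum Regularity: Proof of Theorem 2

Let $\delta$ be the optical distance to the Cauchy boundary of $\hat h$, with $\delta\equiv\infty$ if $\hat h$ is complete. Put $\sigma=\min(\delta,1)$. The first lemma is a version of the Agmon-type argument of [8, 9, 10].

**Lemma 4.** *Let $\varphi$ be locally Lipschitz, with $0<\varphi\le\sigma$ and $\varphi|d\varphi|_o\le\sigma$. Suppose that, for some $C\ge0$ and all compactly supported Lipschitz $f$,*
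$$Q(f)+C\|f\|^2\ge\int|d\log\varphi|_o^2\,f^2\,d\nu. \tag{2}$$
*Then $A_m$ is essentially self-adjoint.*

*Proof.* The metric $\sigma^{-2}\hat h$ is complete. Indeed, a curve that leaves every compact set either has infinite optical length or has $\delta\to0$, and in the second case $\int|d\delta|/\delta=\infty$. Hence there are compactly supported Lipschitz functions $0\le\eta_R\le1$ with $\eta_R\to1$ pointwise and $\sigma|d\eta_R|_o\le1/R$.

Let $u\in L^2(d\nu)$ be a real solution of $(A_m+C+1)u=0$. It is $C^1$ by elliptic regularity. Testing the equation with $(\varphi\eta_R)^2u$ gives
$$Q(\varphi\eta_Ru)+(C+1)\|\varphi\eta_Ru\|^2=\int|d(\varphi\eta_R)|_o^2\,u^2\,d\nu .$$
Subtracting (2) with $f=\varphi\eta_Ru$, we find
$$\|\varphi\eta_Ru\|^2\le\int\big(2\varphi|d\varphi|_o|d\eta_R|_o+\varphi^2|d\eta_R|_o^2\big)u^2\,d\nu\le\Big(\frac2R+\frac1{R^2}\Big)\|u\|^2 .$$
Letting $R\to\infty$ gives $u=0$. ∎

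If $\delta\equiv\infty$, the choice $\varphi=1$ gives the known globally hyperbolic case, for every mass. Assume from now on that $\delta<\infty$. For $x\in\Sigma$, let $\gamma_x$ be the optical geodesic supplied by (HR). It lifts to an inextendible null geodesic with bounded $t$. Since there is no naked incomplete ray,
$$\int_0^{\delta(x)}N(\gamma_x(t))^2\,dt=\infty. \tag{3}$$

The next lemma uses the focusing argument behind Hawking's area theorem [13]. Related comparison results for the optical metric appear in [16].

**Lemma 5.** *Assume the NEC. For each $x$ and each $\epsilon>0$ there is a $C^2$ function $\delta_\epsilon\ge\delta$, defined near $x$, with*
$$\delta_\epsilon(x)=\delta(x),\qquad|d\delta_\epsilon|_o=1,\qquad L\delta_\epsilon(x)\le\epsilon .$$
*Moreover, every compactly supported Lipschitz $f$ satisfies*
$$\int|df|_o^2\,d\nu\ge\frac14\int\frac{f^2}{\delta^2}\,d\nu. \tag{4}$$

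*Proof.* Let $z=\gamma_x(a)$ with $0<a<\delta(x)$. Since $\gamma_x$ minimizes beyond $z$, the segment from $z$ to $x$ has no point conjugate to $z$. The lengths of nearby optical geodesics from $z$ therefore define a $C^2$ function $r$ with $|dr|_o=1$. We have $\delta\le\delta(z)+r$, with equality at $x$.

The spacetime gradient of $r-t$ is null and affinely geodesic, and it generates the light cone of $(0,z)$. Its expansion is $\theta=\Box(r-t)=Lr$. By the NEC and the Raychaudhuri equation, $d\theta/d\lambda\le-\theta^2/(n-1)$. Hence
$$Lr(x)\le(n-1)\Big(\int_0^aN(\gamma_x(t))^2\,dt\Big)^{-1}.$$
By (3), the right side tends to zero as $a\to\delta(x)$. So $\delta_\epsilon=\delta(z)+r$ works for suitable $a$.

It follows that $L\delta\le0$ in the viscosity sense. For linear elliptic operators with $C^{1,1}$ leading coefficients and Lipschitz first-order coefficients, continuous viscosity supersolutions are distributional supersolutions [17]. Test with $f^2/\delta$ and use $|d\delta|_o=1$ almost everywhere:
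$$\int\frac{f^2}{\delta^2}\,d\nu\le2\int\frac{|f|}{\delta}\,|df|_o\,d\nu .$$
The Cauchy–Schwarz inequality gives (4). ∎

**Cases (a) and (b).** Choose $b\ge1$ larger than $\kappa N$ and $|\nabla N|$ on $Z$, and set
$$\tau=\frac1{\max(b,\ \kappa N,\ |\nabla N|)} .$$
This function is constant near $Z$. Outside $Z$ we have $\big|\nabla|\nabla N|\big|\le\kappa^2N$. Thus $|\nabla\log\tau|\le\kappa$ almost everywhere, and
$$|d\tau|_o\le\kappa N\tau\le1 .$$
By (3), $N$ is unbounded on $\gamma_x$, so $\tau$ takes arbitrarily small values there. The Lipschitz bound then gives $\tau(x)\le\delta(x)$. Hence $\tau\le\sigma$.

Now take
$$\varphi=\sigma^{\alpha}\tau^{1-\alpha},\qquad \alpha=0\ \text{ in case (a)},\qquad\alpha=\tfrac14\ \text{ in case (b)}.$$
Then $\varphi\le\sigma$, and by convexity
$$|d\log\varphi|_o^2\le\Big(\frac\alpha\delta+(1-\alpha)\kappa N\Big)^2\le\frac{\alpha}{\delta^2}+(1-\alpha)\kappa^2N^2 .$$
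So (2) holds with $C=0$, using (4) in case (b). Both $1/\delta$ and $\kappa N$ are at most $1/\tau$, so
$$\varphi|d\varphi|_o\le\varphi^2/\tau=\sigma^{2\alpha}\tau^{1-2\alpha}\le\sigma .$$
Lemma 4 applies.

**Case (c).** We adapt the Ahlfors–Yau proof of the Schwarz lemma [18] to bound the lapse from below. Put
$$P=\frac{b}{\kappa\sinh(b\delta)},\qquad w=\log(P/N),$$
with $b$ so large that $w<0$ on $Z$. We claim that $w\le0$ everywhere.

As a function of $\delta$, $\log P$ is decreasing and has second derivative $\kappa^2P^2$. Also $L\log N=\operatorname{tr}E$. Replacing $\delta$ by $\delta_\epsilon$ therefore shows that
$$Lw\ge\kappa^2(e^{2w}-1)\quad\text{outside }Z, \tag{5}$$
in the sense of lower barriers.

Consider the complete Riemannian metric $N^2d\vartheta^2+h$ on $S^1\times\Sigma$. Its Laplacian acts as $L$ on functions independent of $\vartheta$. Its Ricci tensor equals $-\operatorname{tr}E$ in the unit circle direction and $\mathrm{Ric}_h-E$ along $\Sigma$. By (1) and the NEC, it is at least $-\operatorname{tr}E$ in all unit directions, and so it is bounded below. If $\varrho$ is the distance from a point $o$, Laplacian comparison gives $\Delta\varrho^2\le C(1+\varrho)$ for this metric, in the sense of upper barriers [19].

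Suppose $w(o)>0$. Put $q=1-\varrho^2/R^2$, and let $x_R$ maximize $w+\log q$ on $\{\varrho<R\}$. At $x_R$ we have $qe^w\ge e^{w(o)}$. In particular $w>0$ there, so (5) applies. The second derivative test at $x_R$ gives
$$\kappa^2(e^{2w}-1)\le\frac{C(1+R)}{R^2q}+\frac4{R^2q^2}.$$
Multiplying by $q^2\le1$ yields
$$\kappa^2\big(e^{2w(o)}-1\big)\le\frac{C(1+R)+4}{R^2},$$
which is false for large $R$. This proves the claim.

Hence $\kappa^2N^2\ge b^2/\sinh^2(b\delta)\ge\delta^{-2}-C$. Together with (4) and $m^2\ge\frac34\kappa^2$, this gives (2) for $\varphi=\sigma$, and Lemma 4 applies. Optimality is shown in Section 3.5. ∎

### 3.3 Quantum Singularity: Proof of Theorem 3

The idea is that essential self-adjointness would force a positive solution to vanish at the boundary faster than the Hopf lemma allows.

By (1), $\mathrm{Rm}_h$ and $E$ are bounded near $\xi$. Along unit-speed curves there,
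$$\Big|\frac{d}{ds}\big(N+|\nabla N|\big)\Big|\le C\big(N+|\nabla N|\big).$$
So $|\nabla N|$ is bounded and $N$ is Lipschitz near $\xi$. By hypothesis $N(\xi)>0$. Choose small balls $U_0\supset U_1\supset U_2\supset U_3$ about $\xi$, with strictly decreasing radii, and regard them as subsets of $\Sigma$. On $U_0$ the curvature of $h$ is bounded, and so are $\log N$ and its first two covariant derivatives.

Suppose $A_m$ is essentially self-adjoint. Take a nonzero $f\ge0$ in $C_0^\infty(\Sigma)$ supported outside $U_0$, and let $u=(\overline{A_m}+1)^{-1}f$. The closure $\overline{A_m}$ is the Friedrichs extension, whose resolvent preserves positivity. By elliptic regularity and the strong maximum principle, $u$ is smooth and positive. On $U_0$,
$$Lu=Vu,\qquad V=m^2+N^{-2},$$
with $V$ and $\nabla V$ bounded.

**Step 1: Cutoff functions.** Choose $u_j\in C_0^\infty(\Sigma)$ converging to $u$ in the graph norm. Then $u_j$, $\nabla u_j$ and $\Delta u_j$ converge in $L^2(U_0)$. For $w\in C_0^\infty(\Sigma)$ and Lipschitz $\chi$, Bochner's identity gives
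$$\int\chi^2\big(|\nabla^2w|^2+\mathrm{Ric}_h(\nabla w,\nabla w)-(\Delta w)^2\big)=-2\int\chi\big(\nabla^2w(\nabla w,\nabla\chi)-\Delta w\,\langle\nabla w,\nabla\chi\rangle\big).$$
Take $w=u_i-u_j$, and let $\chi$ be a cutoff in the distance from $\xi$, equal to 1 on $U_1$ and supported in $U_0$. After absorbing the Hessian term on the right, we obtain
$$u_j\to u\quad\text{in }W^{2,2}(U_1). \tag{6}$$

Put $Y=(u,\nabla u)$ and $Y_j=(u_j,\nabla u_j)$, and pass to a subsequence converging almost everywhere. Since $Y$ never vanishes, $Y_j/|Y_j|\to Y/|Y|$ almost everywhere. By (6) and dominated convergence, $\nabla|Y_j|\to\nabla|Y|$ in $L^2(U_1)$.

The functions $\eta_j=\min(1,|Y_j|/|Y|)$ are Lipschitz, have compact support in $\Sigma$, and tend to 1 almost everywhere in $U_1$. They satisfy
$$|Y|\,|\nabla\eta_j|\le\big|\nabla|Y_j|-\nabla|Y|\big|+(1-\eta_j)\big|\nabla|Y|\big|\longrightarrow0\quad\text{in }L^2(U_1). \tag{7}$$

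**Step 2: A gradient estimate.** This is an integral form of the Cheng–Yau argument [20]. Let $v=\log u$ and $W=|\nabla v|$, so that $Lv=V-W^2$. Bochner's formula for $L$ gives
$$\frac{\operatorname{div}(Nu^2\nabla W^2)}{2Nu^2}=|\nabla^2v|^2+\langle\nabla v,\nabla V\rangle+(\mathrm{Ric}_h-\nabla^2\log N)(\nabla v,\nabla v).$$
The right side is at least $|\nabla^2v|^2-C(W+W^2)$. In addition,
$$|\nabla^2v|^2\ge\tfrac13(\Delta v)^2\ge\tfrac14W^4-C .$$

Multiply the identity by $Nu^2\zeta^2F$ and integrate by parts. Here $\zeta$ is Lipschitz with compact support in $U_1$, and $F\ge0$ is a bounded, nondecreasing Lipschitz function of $W^2$. The term containing $F'$ has the favourable sign. The term containing $\nabla\zeta$ is controlled by
$$|\zeta|\,|\nabla\zeta|\,|\nabla W^2|\le\tfrac12\zeta^2|\nabla^2v|^2+2W^2|\nabla\zeta|^2 .$$
We obtain, with $C$ independent of $F$ and $\zeta$,
$$\int\zeta^2Fu^2W^4\le C\int Fu^2\big(\zeta^2+W^2|\nabla\zeta|^2\big). \tag{8}$$

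Take $\zeta=\eta_j\chi$. Since $uW\le|Y|$, the contribution of $\nabla\eta_j$ tends to zero by (7). By Fatou's lemma, (8) therefore holds with $\zeta=\chi$, for any distance cutoff $\chi$ supported in $U_1$.

First take $F=1$ and $\chi=1$ on $U_2$. This gives $\int_{U_2}u^2W^4<\infty$. Next take $F=\min(W^2,T)$, with $\chi=1$ on $U_3$ and $\chi$ supported in $U_2$. Letting $T\to\infty$ gives
$$\int_{U_3}u^2W^6\le C\int_{U_2}u^2(W^2+W^4)<\infty. \tag{9}$$

**Step 3: A ball touching the boundary.** Choose $p$ close to $\xi$, at distance $d$ from the Cauchy boundary. Let $B=\{r<d\}\subset T_p\Sigma$, where $r$ is the norm, and give $B$ the metric pulled back by $\exp_p$. If $p$ is close enough to $\xi$, the Rauch and Hessian comparison theorems give the following.

- The image $\exp_p(B)$ lies in $U_3$.
- Along geodesics of length at most $d$ in $U_3$, the differential of the exponential map changes lengths by a factor between $\frac12$ and $2$.
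- The function $r^2$ is convex on $B$.

The map $\exp_p$ need not be injective on $B$, but its multiplicity is bounded. To see this, fix $\iota\in(0,d)$ such that $0$ is the only preimage of $p$ with $r<\iota$. Each preimage $x_i$ of a point $q$ determines, through its radial segment, a geodesic $[0,1]\to\Sigma$ from $q$ to $p$. The initial velocities $y_i\in T_q\Sigma$ are distinct and satisfy $|y_i|<d$.

Suppose $|y_1-y_2|<\iota/2$. For $s\in[0,1]$, let $c_s:[0,1]\to B$ be the geodesic from $x_1$ whose initial velocity projects to $y_1+s(y_2-y_1)$. As long as these geodesics exist, $c_s(1)$ lies within distance less than $\iota$ of $c_0(1)=0$. By convexity they stay in the compact set $\{r\le\max(r(x_1),\iota)\}$, so they exist for all $s$.

The point $c_1(1)$ projects to $p$ and therefore equals $0$. Then $c_1$ is radial and $y_2=y_1$, a contradiction. So the $y_i$ are $\iota/2$-separated, and their number is bounded independently of $q$. Consequently, for measurable $H\ge0$,
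$$\int_BH\circ\exp_p\,dx\le C\int_{U_3}H\,d\mathrm{vol}_h. \tag{10}$$

**Step 4: The contradiction.** By (HR) there is a unit vector $e$ such that $\gamma(s)=\exp_p(se)$ leaves every compact set as $s\to d$. Tildes denote pullbacks to $B$.

By (6) and (10), the pullbacks of $u_j-u$ and of $|\nabla(u_j-u)|$ tend to zero in $W^{1,2}(B)$. Since $\dim B=3$, they tend to zero in $L^6(B)$. Thus $\tilde u_j\to\tilde u$ in $W^{1,6}(B)$, and hence uniformly by Morrey's inequality. Each $u_j$ vanishes on a final segment of $\gamma$, so $u(\gamma(s))\to0$ as $s\to d$.

We have $|\nabla u^{1/3}|^6=3^{-6}u^2W^6$. By (9) and (10), $\tilde u^{1/3}\in W^{1,6}(B)\subset C^{0,1/2}(\bar B)$. Therefore
$$u(\gamma(s))\le C(d-s)^{3/2}. \tag{11}$$

On the other hand, $Lr$ is bounded above on $\{d/2\le r<d\}$ by Laplacian comparison. For a large constant $a$ and any $d'\in(d/2,d)$, the function $\beta=e^{a(d'-r)}-1$ satisfies $L\beta\ge V\beta$ on $\{d/2\le r\le d'\}$. The maximum principle gives $\tilde u\ge c\beta$ there, with $c>0$ independent of $d'$. Letting $d'\to d$ yields
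$$u(\gamma(s))\ge ca\,(d-s),$$
which contradicts (11). ∎

### 3.4 Proof of Theorem 1

Suppose there is no naked incomplete ray. By (1), the eigenvalues of $E$ are bounded in absolute value by $\kappa^2=\frac12\sqrt{K_0}$ outside a compact set. Theorem 2(a) or 2(b) gives quantum regularity.

Conversely, the projection of a naked incomplete ray has $h$-length
$$\int N\,dt\le\Big(\int dt\Big)^{1/2}\Big(\int N^2dt\Big)^{1/2}<\infty .$$
It therefore converges to a point $\xi$ of the Cauchy boundary of $h$. As shown in Section 3.3, $N$ is Lipschitz near $\xi$. If $N(\xi)=0$, the elapsed time $\int ds/N$ would be infinite. Hence $N(\xi)>0$, and Theorem 3 gives quantum singularity.

Finally, if $\inf N>0$ and $g$ is geodesically incomplete, then $h$ is incomplete and Theorem 3 applies directly. The statements about the constants are proved next. ∎

### 3.5 Threshold Spacetimes

On $\Sigma=\mathbb R\times T^2$, with $h_0$ a flat metric on the torus, take
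$$N=\cosh\kappa x,\qquad h=dx^2+N^{-2s}h_0,\qquad0\le s\le\tfrac12 .$$
These spacetimes are complete by Section 2.1. The eigenvalues of $E$ are $\kappa^2$ and, twice, $-s\kappa^2\tanh^2\kappa x$. As $|x|\to\infty$,
$$K\to4\kappa^4(1+2s^2+3s^4).$$

For $f=f(x)$, the equation $(A_m+1)f=0$ reads
$$f''+(1-2s)\kappa\tanh(\kappa x)\,f'=(m^2+N^{-2})f, \tag{12}$$
and the squared norm is proportional to $\int f^2N^{-1-2s}dx$. The coefficients converge at infinity. So every solution is $O(e^{(p+\epsilon)|x|})$ for all $\epsilon>0$, where $p\ge0$ solves $p^2+(1-2s)\kappa p=m^2$. All solutions are square integrable if $2p<(1+2s)\kappa$. Thus the spacetime is quantum singular whenever
$$m^2<\tfrac14(1+2s)(3-2s)\,\kappa^2 .$$

- For $s=0$ the spacetime is $\mathrm{AdS}_2\times T^2$. It obeys the NEC, has $K=4\kappa^4$, and is quantum singular for $m^2<\frac34\kappa^2=\frac38\sqrt K$. So $\frac38$ and the thresholds in Theorem 2(b) and 2(c) are optimal. Replacing $T^2$ by a compact surface of curvature $-\kappa^2$ shows that $\frac34|\Lambda|$ is optimal in vacuum.
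- For $s=\frac12$ it is quantum singular for $m^2<\kappa^2$, so Theorem 2(a) is optimal.
- For $s=\frac14$ it is quantum singular for $m^2<\frac{15}{2\sqrt{291}}\lim\sqrt K$, and $\frac{15}{2\sqrt{291}}>0.43$.

Some curvature bound is needed in Theorem 2. The spacetime with $N=e^{x^2}$ and $h=dx^2+h_0$ is complete and obeys the NEC. The even solution of $f''+2xf'=(m^2+N^{-2})f$ grows at most exponentially, while the weight is $e^{-x^2}$. So this spacetime is quantum singular for every mass.

Theorem 3 fails without the curvature bound, by the examples of [14]. It also fails in five spacetime dimensions, because the Laplacian is essentially self-adjoint on $C_0^\infty(\mathbb R^4\setminus\{0\})$ [15].

## 4. Spacetimes with Diverging Higher-Order Curvature Invariants

### 4.1 Musgrave–Lake Spacetimes

These have
$$N^2=1+r^{k+3/2},\qquad h=N^2dr^2+r^2d\Omega^2,\qquad k=1,\dots,4 .$$
The scalar $K$ is bounded, while invariants of order $k$ diverge at $r=0$ [2].

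If the centre belongs to $\Sigma$, the metric is $C^2$ but not smooth, and both $h$ and $\hat h$ are complete. Section 2.1 and Lemma 4 then recover the conclusion of [1]: there is no singularity of either kind.

If spacetimes are required to be smooth, the centre must be removed. Ingoing radial light rays are then naked incomplete rays, and Theorem 3 gives quantum singularity for every mass. A smooth version of the conclusion of [1] therefore needs a different example.

### 4.2 Smooth Product Spacetimes

Fix any $k\ge1$ and a nonzero smooth function $\beta\ge0$ supported in $(0,1)$. For $y\ge0$ put
$$G(y)=\epsilon\sum_{j\ge1}4^{-j(k-1/2)}\,\beta\big(4^j(y-j)\big),$$
with $\epsilon>0$ so small that $\int yG\,dy\le\frac12$. The derivatives $G^{(i)}$ are bounded for $i<k$, but $G^{(k)}$ is unbounded.

Solve $a''=-Ga$ with $a(0)=0$ and $a'(0)=1$. Then $\frac12\le a'\le1$. Hence $dy^2+a^2d\theta^2$ defines a smooth complete surface $S\cong\mathbb R^2$ with Gauss curvature $G$, flat for $y\le1$. For $\kappa\ge0$ set
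$$g=-\cosh^2(\kappa x)\,dt^2+dx^2+dy^2+a(y)^2d\theta^2 .$$

**Proposition 6.** *This spacetime is smooth, obeys the NEC, and is complete for geodesics and for paths of bounded acceleration. All polynomial invariants of order less than $k$ are bounded, while $\nabla^k\mathrm{Riem}\cdot\nabla^k\mathrm{Riem}$ is unbounded. It is quantum regular if and only if $m^2\ge\frac34\kappa^2$. For $\kappa=0$ it also obeys the weak, strong and dominant energy conditions.*

*Proof.* Completeness follows from Section 2.1. If $\ell$ is null and $\ell_S$ is its component along $S$, then $\mathrm{Ric}_g(\ell,\ell)=(\kappa^2+G)|\ell_S|^2\ge0$. For $\kappa=0$ the source has energy density $G/8\pi$, an equal tension along $x$, and no other stress. This gives the remaining energy conditions.

The $(t,x)$ factor has constant curvature, so derivatives of the Riemann tensor come only from $S$. In particular $\nabla^i\mathrm{Riem}\cdot\nabla^i\mathrm{Riem}=4|\nabla^iG|^2$ for $i\ge1$. In the polar orthonormal frame the only connection coefficient is $q=a'/a$. It is bounded for $y\ge1$ and satisfies $q'=-G-q^2$. Thus $\nabla^iG$ is bounded for $i<k$. The component $\nabla^kG(\partial_y,\dots,\partial_y)=G^{(k)}$ is unbounded.

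Quantum regularity follows from Lemma 4 if $\kappa=0$. If $\kappa>0$ and $m^2\ge\frac34\kappa^2$, it follows from Theorem 2(b).

Now let $m^2<\frac34\kappa^2$, and choose $\mu_0>0$ with $m^2+\mu_0<\frac34\kappa^2$. The surface $S$ has quadratic area growth, so $0$ lies in the spectrum of $-\Delta_S$. Pick $\psi\ne0$ in its spectral subspace for $[0,\mu_0]$.

Let $f_\mu$ solve (12) with $s=0$, with $m^2$ replaced by $m^2+\mu$, and with $f_\mu(0)=1$, $f_\mu'(0)=0$. For $0\le\mu\le\mu_0$, comparison gives $0<f_\mu\le f_{\mu_0}$. By Section 3.5, $f_{\mu_0}\in L^2(dx/N)$. The spectral theorem then defines $u(x,\cdot)=f_{-\Delta_S}(x)\psi$, which is a nonzero $L^2$ solution of $(A_m+1)u=0$. ∎

## 5. Conclusions

In a static spacetime with regular zeroth-order invariants, the higher-order invariants have no bearing on quantum singularity above the mass threshold. A naked incomplete ray makes the spacetime quantum singular for every mass. In the absence of such a ray, it is quantum regular for all masses above a threshold fixed by the Kretschmann scalar. Below the threshold, a classically complete spacetime can still be quantum singular.

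The optimal constant is $\frac38$ under the null energy condition. Without an energy condition we have only located it between $0.43$ and $\frac12$. Stationary metrics and fields of higher spin are not treated here.
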